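\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title{Optimal regularity for gradient-constrained HJB equations\\ with arbitrary L\'evy jumps and H\"older coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kelbert and Moreno-Franco solved $\max\{\Gamma u-h,|Du|-g\}=0$ in $W^{2,p}_{\rm loc}$, $p<\infty$, for a linear jump-diffusion operator $\Gamma$ with jumps of finite variation and $C^{1,\gamma}$ coefficients, on a smooth convex domain. We prove existence with the optimal regularity $C^{1,1}_{\rm loc}$ for arbitrary L\'evy measures and H\"older coefficients, on any bounded open set. The operator may be of Bellman type, and the constraint may be a general uniformly convex one. The solution is unique if $0$ satisfies the constraint strictly. The proof does not differentiate the equation, and the result is new even without jumps.
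\end{abstract}

\section{Introduction}

\subsection{Previous results}

The equation
\begin{equation}\label{KM}
\max\{\Gamma u-h,\ |Du|-g\}=0\ \text{ in }\Omega,\qquad u=0\ \text{ outside }\Omega,
\end{equation}
is the dynamic programming equation of singular stochastic control.

\emph{With jumps.} Moreno-Franco \cite{M} treated constant coefficients and a finite L\'evy measure on a ball. Kelbert and Moreno-Franco \cite[Theorem 1.1]{KM} considered
\[
\Gamma u=-\tr(aD^2u)+b\cdot Du+cu-\int[u(x+z)-u(x)]\,s(x,z)\,\nu(dz),\qquad \int(1\wedge|z|)\,\nu(dz)<\infty .
\]
They assume that $\Omega$ is convex with $C^{3,\gamma}$ boundary, that $a,b,c,h,s\in C^{1,\gamma}$ and $g\in C^2$, and that $c>0$ and $h,g\ge0$. They obtain a solution in $C^{0,1}\cap W^{2,p}_{\rm loc}$ for $p<\infty$. In their Section 5 they pose two problems: to allow L\'evy measures of unbounded variation, and to treat the equations of \cite{H,HM} with integro-differential operators. Safdari \cite{S2} proved $C^{1,\gamma}$ regularity for translation-invariant, purely nonlocal equations with convex gradient constraints.

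\emph{Without jumps.} Evans \cite{E} proved $W^{2,p}_{\rm loc}$ regularity, and $C^{1,1}_{\rm loc}$ regularity for constant $a$. The $C^{1,1}$ estimate was extended to variable $a$ by Wiegner \cite{W}, up to the boundary by Ishii and Koike \cite{IK}, to maxima of finitely many linear operators by Yamada \cite{Y}, and to uniformly convex constraints by Hynd \cite{H}. These proofs differentiate the data twice.

For $\max\{F(D^2u,x)-f,H(Du)\}=0$, with $F$ convex and $H$ uniformly convex, Hynd and Mawi \cite{HM} proved $W^{2,p}_{\rm loc}$ regularity when the dependence on $x$ is Lipschitz. They obtained $C^{1,1}_{\rm loc}$ only when $F$ is independent of $x$ and $f\in W^{2,\infty}$, and they point out an obstruction to removing the first restriction. Other results use special structure: Safdari \cite{S1} treats non-strictly convex constraints by reduction to a double obstacle problem, and Chen and Qian \cite{CQ} obtain higher regularity for concave solutions.

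\subsection{Setting}

Let $\Omega\subset\R^d$ be a nonempty bounded open set. Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. For $\alpha$ in an arbitrary nonempty index set, put
\begin{align*}
Ju(x,z)&=u(x+z)-u(x)-\chi(z)\,Du(x)\cdot z,\\
\Gamma^\alpha u&=-\tr(a^\alpha D^2u)+b^\alpha\cdot Du+c^\alpha u-\int Ju(x,z)\,N^\alpha(x,dz),\\
\F[u]&=\sup_\alpha\,(\Gamma^\alpha u-h^\alpha).
\end{align*}
Here $N^\alpha(x,\cdot)$ is a nonnegative Borel measure on $\R^d\setminus\{0\}$. We study
\begin{equation}\label{main}
\max\{\F[u],\ H(x,Du)\}=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\R^d\setminus\Omega .
\end{equation}
Matrices carry the operator norm. For a Lipschitz function $\phi$ on $\R^d$, let $\|\phi\|_*$ be the least $C\in[0,\infty]$ such that $|\phi(z)|\le C(1\wedge|z|^2)$ and $|D\phi(z)|\le C(1\wedge|z|)$ a.e.

We assume that for each compact $K\subset\Omega$ there are $0<\lambda\le\Lambda$, $\gamma\in(0,1)$ and a function $\sigma$ with $\sigma(0+)=0$ such that the following hold for all $\alpha$ and all $x,y\in K$.
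\begin{itemize}
\item[(A)] $\lambda I\le a^\alpha(x)\le\Lambda I$, \ $|b^\alpha(x)|\le\Lambda$, \ $0\le c^\alpha(x)\le\Lambda$, \ $0\le\inf_\alpha h^\alpha(x)\le\Lambda$. The $\gamma$-H\"older seminorms of $a^\alpha,b^\alpha,c^\alpha,h^\alpha$ on $K$ are at most $\Lambda$.
\item[(N)] $\int(1\wedge|z|^2)N^\alpha(x,dz)\le\Lambda$, \ $\int_{|z|<r}|z|^2N^\alpha(x,dz)\le\sigma(r)$ for $0<r\le1$, and
\[
\Big|\int\phi(z)\, N^\alpha(x,dz)-\int\phi(z)\, N^\alpha(y,dz)\Big|\le\Lambda\|\phi\|_*|x-y|^\gamma\quad\text{whenever }\|\phi\|_*<\infty.
\]
\end{itemize}
The constraint $H\in C(\Omega\times\R^d)$ is assumed to satisfy:
\begin{itemize}
\item[(H)] $H(x,0)\le0$, and there is $R>0$ such that $H(x,p)\ge1$ for $|p|\ge R$. Each point of $\Omega$ lies in an open ball $B\subset\Omega$ such that $H(x,p)+C|x|^2-\theta|p|^2$ is convex on $B\times B_{R+2}$ for some $C,\theta>0$.
\end{itemize}

Let $\nu$ be any L\'evy measure, that is, $\int(1\wedge|z|^2)\,d\nu<\infty$. Then (N) holds for $N^\alpha=s^\alpha(x,z)\nu(dz)$ if $0\le s^\alpha\le1$ and $s^\alpha$ is H\"older in $x$, uniformly in $\alpha,z$. It also holds for the image of $\nu$ under maps $j^\alpha(x,\cdot)$ with $|j^\alpha(x,z)|\le C|z|$ and $|j^\alpha(x,z)-j^\alpha(y,z)|\le C(1\wedge|z|)|x-y|^\gamma$. Condition (H) holds for $H=|p|^2-g(x)^2$ if $g$ is bounded and $g^2$ is locally semiconcave.

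Consider functions $u\in C(\R^d)$ that vanish outside $\Omega$ and lie in $W^{2,p}_{\rm loc}(\Omega)$ for some $p>d$. Such a function is $C^1$ in $\Omega$, and $Du$ is differentiable a.e. Wherever $Du$ is differentiable, $u$ has a second-order Taylor expansion and all the $\Gamma^\alpha u$ are defined. We call such a $u$ a \emph{solution} if \eqref{main} holds a.e., and a \emph{subsolution} if the maximum in \eqref{main} is $\le0$ a.e.

\subsection{New results}

\begin{theorem}\label{thm}
Assume {\rm(A), (N), (H)}. Then \eqref{main} has a solution
\[
u\in C^{0,1}(\R^d)\cap C^{1,1}_{\rm loc}(\Omega),\qquad 0\le u\le R\dist(\cdot,\R^d\setminus\Omega),
\]
such that $v\le u$ for every subsolution $v$. If $H(x,0)<0$ for all $x\in\Omega$, then $u$ is the only solution.
\end{theorem}

\begin{corollary}\label{cor1}
Let $\Omega$ be any bounded open set and $\nu$ any L\'evy measure. Let $a,b,c,h$ be locally H\"older in $\Omega$, with $a$ positive definite and $c,h\ge0$. Let $s$ be Borel with values in $[0,1]$, and locally H\"older in $x$ uniformly in $z$. Let $g\ge0$ be bounded, with $g^2$ locally semiconcave. Put
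\[
\Gamma u=-\tr(aD^2u)+b\cdot Du+cu-\int Ju(x,z)\,s(x,z)\,\nu(dz).
\]
Then \eqref{KM} has a largest solution. It is nonnegative and belongs to $C^{0,1}(\R^d)\cap C^{1,1}_{\rm loc}(\Omega)$. It is the only solution if $g>0$ in $\Omega$.
\end{corollary}

This is Theorem \ref{thm} with one operator and $H=|p|^2-g^2$. If $\nu$ has finite variation, the compensator can be absorbed into $b$, so the setting of \cite{KM} is included. Uniqueness is stated in \cite{KM} for all $g\ge0$, but it can fail when $g$ has zeros; see Section \ref{sharp}.

\begin{corollary}\label{cor2}
Let $F(X,x)$ be convex in the symmetric matrix $X$, with $F(0,x)\le0$. Suppose that for all $P\ge0$ and $x,y\in\Omega$,
\[
-\Lambda\tr P\le F(X+P,x)-F(X,x)\le-\lambda\tr P,\qquad |F(X,x)-F(X,y)|\le\Lambda(1+|X|)|x-y|^\gamma .
\]
If $H$ satisfies {\rm(H)}, the conclusions of Theorem \ref{thm} hold with $\F[u]=F(D^2u,x)$.
\end{corollary}

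To the best of our knowledge, each of the following is new.
\begin{enumerate}
\item The solution of the problem in \cite{KM} is $C^{1,1}_{\rm loc}$, which is optimal.
\item Jumps of unbounded variation, Bellman operators and general uniformly convex constraints are allowed, on any bounded open set. This solves the first problem of \cite{KM}, and the second for uniformly convex constraints.
\item H\"older continuity of the operator and of the right-hand side suffices for $C^{1,1}_{\rm loc}$. This is new already for $\max\{-\Delta u-h,|Du|-1\}=0$.
\item For zero boundary values, Corollary \ref{cor2} removes both extra hypotheses from the $C^{1,1}$ theorem of \cite{HM}.
\end{enumerate}
Section \ref{sharp} shows that H\"older continuity cannot be weakened to continuity, and that semiconcavity of $g^2$ cannot be replaced by $g\in C^{1,\gamma}$ for any $\gamma<1$. We do not study second derivatives at $\partial\Omega$ or the probabilistic representation of $u$.

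\subsection{Method}

We maximize a second difference quotient of $u$ over both the point and the step $t$. We add to it a small multiple of an averaged difference quotient, and the weight $1/\log(1/t)$. If the maximum is large, uniform convexity prevents the constraint from being active there. So the elliptic equation holds at that point, and the averaged term forces it to hold nearly, in $L^1$, on a ball of radius comparable to $t$. A quantitative strong maximum principle then shows that doubling $t$ loses only a power of $t$. The weight gains more than that, which is a contradiction.

Maximizing second differences to prove semiconcavity is in the spirit of Ishii and Lions \cite{IL}. A Harnack-type argument near the maximum of a second derivative is familiar from the Evans--Krylov theorem; see \cite{CC}. The comparison argument is the usual one for gradient constraints \cite{E,H,KM}, based on Bony's maximum principle \cite{B}. The only substantial result we quote is Safonov's solvability theorem \cite{Saf}, which we use to construct approximate solutions.

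\section{The semiconcavity estimate}

Fix $0<\lambda\le\Lambda$ and put $\Lambda_1=(2d+1)\Lambda$. For $\ell>0$, let $\LL(\ell)$ be the class of constant-coefficient operators
\[
Lw(x)=\tr(aD^2w(x))+\int[w(x+z)-w(x)-Dw(x)\cdot z]\,\pi(dz),
\]
where $\lambda I\le a\le\Lambda I$ and $\pi\ge0$ is a measure on $B_\ell\setminus\{0\}$ with $\int|z|^2d\pi\le\Lambda$. Such an $L$ commutes with translations and satisfies $0\le L(|x|^2)\le\Lambda_1$. Also $Lw(x)\le0$ if $w$ attains its maximum over $B_\ell(x)$ at $x$.

For $t>0$, replace $\pi$ by $t^2$ times its image under $z\mapsto z/t$. This gives $L^t\in\LL(\ell/t)$ with
\begin{equation}\label{scale}
L^t[w(x_0+t\,\cdot)](y)=t^2(Lw)(x_0+ty).
\end{equation}

\begin{lemma}\label{smp}
There are $C>0$ and $\beta\in(0,1)$, depending only on $d,\lambda,\Lambda$, with the following property. Let $L\in\LL(\ell)$ and $\eps\in(0,1)$. Let $W\in C^2(\overline B_{\ell+4})$ be nonnegative and $1$-Lipschitz, with
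\[
W(0)\le\eps,\qquad\int_{B_4}(LW)^+\le\eps .
\]
Then $W(e)\le C\eps^\beta$ for every unit vector $e$.
\end{lemma}

\begin{proof}
Let $\widetilde W$ be the mollification of $W$ at scale $\rho=\eps^{1/(d+1)}$. On $\overline B_{\ell+3}$ we have $\widetilde W\ge0$ and $|\widetilde W-W|\le\rho$. In $B_3$ we have $L\widetilde W\le C\eps\rho^{-d}=C\rho$. Put $m=W(e)/4$, so that $m<1/2$. We may assume $m>\rho$, and then $\widetilde W\ge2m$ on $\overline B_m(e)$.

Let $q(y)=m^2+|y-e|^2$, and fix $k\ge1$ with $2\lambda(k+1)\ge\Lambda_1+1$. Since $s\mapsto s^{-k}$ is convex, the integrand in $L(q^{-k})(y)$ is at least $-kq(y)^{-k-1}|z|^2$. Hence, for $m\le|y-e|\le2$,
\[
L(q^{-k})\ge4\lambda k(k+1)q^{-k-2}|y-e|^2-k\Lambda_1q^{-k-1}\ge q^{-k-1}\ge5^{-k-1}.
\]
The function $\psi=m^{2k+1}\big(q^{-k}-(m^2+4)^{-k}\big)$ is at most $m$ everywhere and is nonpositive outside $B_2(e)$.

If $\psi-\widetilde W$ has a positive maximum over $\overline B_{\ell+3}$, it is attained at a point with $m<|y-e|<2$. There
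$5^{-k-1}m^{2k+1}\le L\psi\le L\widetilde W\le C\rho$.
Otherwise,
$(2^{-k}-4^{-k})m^{2k+1}\le\psi(0)\le\widetilde W(0)\le2\rho$.
In both cases $m\le C\rho^{1/(2k+1)}$.
\end{proof}

In the next proposition, (E) describes points where the elliptic equation holds, and (G) describes points where the gradient constraint is active.

\begin{proposition}\label{key}
Given $d,\lambda,\Lambda$, $C_0>0$ and $\gamma,m\in(0,1)$, there is $\delta>0$ with the following property. Let $v\in C^{2,\gamma'}(\overline B_4)$ for some $\gamma'>0$, with $|v|\le\delta$ and $|D^2v|\le1$. Suppose that each $x\in B_1$ satisfies one of these conditions.
\begin{itemize}
\item[\rm(E)] For every $\tau>0$ there is $L\in\LL(1)$ such that, for all $y\in B_2$,
\[
Lv(y)\ge Lv(x)-C_0|y-x|^\gamma-\tau .
\]
\item[\rm(G)] There are $\kappa\in[0,\delta]$ and $\xi,\eta\in\R^d$ with $|\eta|\le\delta$ such that, for all $y\in B_2$,
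\[
|Dv(y)-Dv(x)|^2\le\kappa(\Delta v(y)-\Delta v(x))+\xi\cdot(y-x)+\eta\cdot(Dv(y)-Dv(x))+\delta|y-x|^2 .
\]
\end{itemize}
Then $D^2v(0)\le mI$.
\end{proposition}

\begin{proof}
Constants $C$ depend only on $d,\lambda,\Lambda,C_0,\gamma$. In particular they do not depend on $\gamma'$ or on the $C^{2,\gamma'}$ norm of $v$. Suppose that $v_{ee}(0)>m$ for a unit vector $e$.

\emph{Step 1: the maximum point.} For $x\in\overline B_3$ and $0<t\le1/10$, define
\begin{gather*}
Q_tw(x)=\frac{w(x+te)+w(x-te)-2w(x)}{t^2},\qquad
Y_tw(x)=\frac1{|B_5|}\int_{B_5}\frac{w(x+ty)-w(x)}{t^2}\,dy,\\
T_t=Q_t+t^{\gamma/2}Y_t .
\end{gather*}
These operators annihilate affine functions. They commute with derivatives and with every $L\in\LL(1)$. Since $|D^2v|\le1$,
\begin{equation}\label{elem}
|Q_tv|\le1,\qquad|DQ_tv|\le2/t,\qquad|Y_tv|\le13,\qquad|t\,\partial_tY_tv|\le50 .
\end{equation}
Let $\omega(t)=1/\log(1/t)$, and fix $t_0\le1/10$ with $13t_0^{\gamma/2}+\omega(t_0)\le m/2$. The function
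\[
\Psi(x,t)=T_tv(x)+\omega(t)-2|x|^2
\]
extends continuously to $\overline B_3\times[0,t_0]$, with $\Psi(x,0)=v_{ee}(x)-2|x|^2$. Let $(x_0,t)$ be a maximum point. Then $t>0$, because for small $s>0$
\[
\Psi(x_0,s)-\Psi(x_0,0)\ge\omega(s)-O(s^{\gamma'})-13s^{\gamma/2}>0 .
\]
From $\Psi(x_0,t)\ge\Psi(0,0)>m$ we get
\begin{equation}\label{large}
Q_tv(x_0)>m/2+2|x_0|^2 .
\end{equation}
Thus $|x_0|<1$. Since $Q_tv\le4\delta/t^2$, also $t^2<8\delta/m$. By decreasing $\delta$ we can therefore make $t$ as small as we wish. In particular we assume $t<t_0/2$.

Put $\Phi=T_tv$. Since $\Phi-2|x|^2$ attains its maximum over $\overline B_3$ at $x_0$,
\begin{equation}\label{maxcond}
|D\Phi(x_0)|\le4,\qquad\Delta\Phi(x_0)\le4d,\qquad L\Phi(x_0)\le2\Lambda_1\ \text{ for all }L\in\LL(1).
\end{equation}

\emph{Step 2: {\rm(G)} fails at $x_0$.} Suppose it holds. Both sides of (G) vanish at $y=x_0$, so the inequality is preserved when we apply $T_t$ in $y$ and evaluate at $x_0$. By \eqref{maxcond},
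\[
t^{-2}\sum_\pm|Dv(x_0\pm te)-Dv(x_0)|^2\le\kappa\Delta\Phi(x_0)+\eta\cdot D\Phi(x_0)+27\delta\le C\delta .
\]
We also have $t\,\partial_t\Psi(x_0,t)=0$ and $t\omega'(t)=\omega(t)^2$. Hence
\begin{align*}
2Q_tv(x_0)&=\frac{(Dv(x_0+te)-Dv(x_0-te))\cdot e}{t}+t\,\partial_t\big(t^{\gamma/2}Y_tv(x_0)\big)+\omega(t)^2\\
&\le C\sqrt\delta+Ct^{\gamma/2}+\omega(t)^2 .
\end{align*}
For small $\delta$ this contradicts \eqref{large}.

\emph{Step 3: a linear equation nearly holds around $x_0$.} By Step 2, (E) holds at $x_0$. Take the operator $L$ given by $\tau=t^\gamma$, and set
\[
\mu=Lv-Lv(x_0)+(5C_0+1)t^\gamma .
\]
Then $\mu\ge0$ in $B_{5t}(x_0)$, $\mu(x_0)\le Ct^\gamma$, and $T_t\mu(x_0)=L\Phi(x_0)\le2\Lambda_1$. Dropping the nonnegative terms $\mu(x_0\pm te)$ from $t^2T_t\mu(x_0)$ gives
\[
\frac{t^{\gamma/2}}{|B_5|}\int_{B_5}\mu(x_0+ty)\,dy\le2\Lambda_1t^2+3\mu(x_0).
\]
Therefore
\begin{equation}\label{musmall}
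\int_{B_5}\mu(x_0+ty)\,dy\le Ct^{\gamma/2}.
\end{equation}

\emph{Step 4: doubling the step.} By maximality and \eqref{elem}, the function
\[
Z(x)=Q_tv(x_0)-Q_tv(x)+2|x|^2-2|x_0|^2+26t^{\gamma/2}
\]
is nonnegative on $\overline B_3$. It satisfies $Z(x_0)=26t^{\gamma/2}$ and $|DZ|\le2/t+12\le3/t$. Since $\mu\ge0$ in $B_{5t}(x_0)$,
\[
LZ\le-Q_t\mu+2\Lambda_1\le2t^{-2}\mu+2\Lambda_1\qquad\text{in }B_{4t}(x_0).
\]
Let $W(y)=Z(x_0+ty)/3$ for $|y|\le1/t+4$. By \eqref{scale} and \eqref{musmall}, Lemma \ref{smp} applies to $W$ and $L^t$ with $\eps=Ct^{\gamma/2}$. It gives $Z(x_0\pm te)\le Ct^{\beta\gamma/2}$. The identity
\[
Q_{2t}v(x_0)=\tfrac14\big(Q_tv(x_0+te)+2Q_tv(x_0)+Q_tv(x_0-te)\big)
\]
now yields $Q_{2t}v(x_0)\ge Q_tv(x_0)-Ct^{\beta\gamma/2}$. Since $2t<t_0$,
\[
0\ge\Psi(x_0,2t)-\Psi(x_0,t)\ge\omega(2t)-\omega(t)-Ct^{\beta\gamma/2}\ge\frac{\log2}{\log^2(1/t)}-Ct^{\beta\gamma/2}.
\]
The right side is positive for small $t$. For small $\delta$ this is a contradiction.
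\end{proof}

\section{The interior Hessian bound}

Finite convex functions are locally Lipschitz and have locally bounded subgradients. So (H) implies the following on each compact $K\subset\Omega$, after decreasing $\lambda$ and increasing $\Lambda$.
\begin{itemize}
\item[(H$'$)] On $K\times\overline B_{R+1}$, $H$ is bounded by $\Lambda$ and is $\Lambda$-Lipschitz. For each $(x,p)$ in this set there are $\xi,\eta\in\overline B_\Lambda$ such that, for all $(y,q)$ in this set,
\[
H(y,q)\ge H(x,p)+\xi\cdot(y-x)+\eta\cdot(q-p)+\lambda|q-p|^2-\Lambda|y-x|^2 .
\]
\end{itemize}
Indeed, a finite cover of $K$ gives the inequality for small $|y-x|$. For the remaining pairs it is enough to increase the coefficient of $|y-x|^2$.

\begin{theorem}\label{apriori}
Suppose that {\rm(A), (N), (H$'$)} hold on $K=\overline B_{r_1}(x_*)$. Let $u$ be $(R+1)$-Lipschitz on $\R^d$ with $|u|\le S$, and let $u\in C^{2,\gamma'}(K)$ for some $\gamma'>0$. Suppose that, for some $\eps\in[0,1]$,
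\begin{equation}\label{visc}
\max\{\F[u],\ -\eps\Delta u+\eps u+H(x,Du)\}=0\qquad\text{in }B_{r_1}(x_*).
\end{equation}
Then $|D^2u(x_*)|\le C$, where $C$ depends only on $d,\lambda,\Lambda,\gamma,\sigma,R,S,r_1$ and $\chi$.
\end{theorem}

\begin{proof}
Choose $r_0\le\min(r_1,1)$ such that $\sigma\le\lambda/8$ on $(0,r_0]$. Let $\bar x$ maximize $(r_0-|x-x_*|)^2|D^2u(x)|$ over $\overline B_{r_0}(x_*)$. We may assume that the maximum is positive. Put
\[
r=\tfrac18(r_0-|\bar x-x_*|),\qquad M=4|D^2u(\bar x)| .
\]
Then $|D^2u|\le M$ on $\overline B_{4r}(\bar x)$, and $r_0^2|D^2u(x_*)|\le16Mr^2$. So it suffices to bound $Mr^2$. Assume that $Mr^2$ is large, and note that $M\ge Mr\ge Mr^2\ge1$. We shall contradict Proposition \ref{key} for
\[
v(y)=\frac{u(\bar x+ry)}{Mr^2},
\]
which satisfies $|v|\le S/(Mr^2)$ and $|D^2v|\le1$ on $\overline B_4$.

For $y\in B_{2r}(\bar x)$ write $\phi_y=Ju(y,\cdot)$. For $|z|<r$ we have $|\phi_y|\le M|z|^2/2$ and $|D\phi_y|\le M|z|$. On all of $\R^d$ we have $|\phi_y|\le C(1\wedge|z|)$ and $|D\phi_y|\le C$. Hence
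\begin{equation}\label{phi}
\|\phi_y\|_*\le M+C/r\le CM,\qquad\int|\phi_y(z)|\,N^\alpha(y,dz)\le\lambda M/16+C/r .
\end{equation}

\emph{Step 1: $D^2v(0)$ has a positive eigenvalue of definite size.} Choose $\alpha$ with $h^\alpha(\bar x)\le\Lambda+1$. From $\Gamma^\alpha u\le h^\alpha$ and \eqref{phi},
\[
\tr\big(a^\alpha(\bar x)D^2v(0)\big)\ge-\lambda/16-C/(Mr)\ge-\lambda/8 .
\]
Let $e_1$ be the largest eigenvalue of $D^2v(0)$. Since $|D^2v(0)|=1/4$, either $e_1=1/4$ or the smallest eigenvalue is $-1/4$. In the latter case $-\lambda/8\le-\lambda/4+d\Lambda e_1^+$. In both cases
\begin{equation}\label{eig}
e_1\ge2m,\qquad\text{where }m=\lambda/(16d\Lambda).
\end{equation}

In the next two steps $x\in B_r(\bar x)$ is fixed and $y$ ranges over $B_{2r}(\bar x)$.

\emph{Step 2: the case $\F[u](x)=0$.} Given $\tau>0$, choose $\alpha$ with $(\Gamma^\alpha u-h^\alpha)(x)\ge-\tau$, and drop it from the notation. Let $L\in\LL(r)$ have matrix $a(x)$ and measure $N(x,\cdot)$ restricted to $B_r$. Then $\Gamma u-h=-Lu+E$, where
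\begin{align*}
E(y)={}&\tr\big((a(x)-a(y))D^2u(y)\big)+\int\phi_y(z)\,\big(N(x,dz)-N(y,dz)\big)\\
&+(b\cdot Du+cu-h)(y)-\int_{|z|\ge r}\phi_y(z)\,N(x,dz).
\end{align*}
By (A), (N) and \eqref{phi}, the first three terms differ from their values at $y=x$ by at most $CM|y-x|^\gamma$. For the last term we use
\[
|\phi_y(z)-\phi_x(z)|\le\big(2(R+1)+M\chi(z)|z|\big)|y-x| .
\]
The integral of the right side over $|z|\ge r$ is at most $C(r^{-2}+M/r)|y-x|\le CM|y-x|/r$. Thus
\[
|E(y)-E(x)|\le C_0M(|y-x|/r)^\gamma ,
\]
with $C_0$ independent of $M$, $r$ and $\alpha$. Since $Lu(y)\ge E(y)$ and $Lu(x)\le E(x)+\tau$, we obtain
\[
Lu(y)\ge Lu(x)-C_0M(|y-x|/r)^\gamma-\tau .
\]
Divide by $M$ and use \eqref{scale}. This shows that $v$ satisfies (E) at $(x-\bar x)/r$, with the operator $L^r\in\LL(1)$.

\emph{Step 3: the case $\F[u](x)<0$.} The second entry in \eqref{visc} vanishes at $x$ and is nonpositive at $y$. By (H$'$) and Taylor's formula,
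\begin{align*}
\eps(\Delta u(y)-\Delta u(x))\ge{}&(\xi+\eps Du(x))\cdot(y-x)+\eta\cdot(Du(y)-Du(x))\\
&+\lambda|Du(y)-Du(x)|^2-(\Lambda+M)|y-x|^2 .
\end{align*}
Divide by $\lambda M^2r^2$ and rescale. We obtain the inequality in (G) for $v$ at $(x-\bar x)/r$. The three coefficients that must be small have sizes at most
\[
\frac{\eps}{\lambda Mr^2},\qquad\frac{\Lambda}{\lambda Mr},\qquad\frac{\Lambda+M}{\lambda M^2},
\]
and each of these is at most $C/(Mr^2)$.

If $Mr^2$ is large enough, Proposition \ref{key} gives $D^2v(0)\le mI$. This contradicts \eqref{eig}.
\end{proof}

\section{Existence}

\subsection{Three auxiliary lemmas}

H\"older norms below include the supremum norm. We use the following theorem of Safonov \cite{Saf}.

\begin{quote}
Let $(a^i,b^i,c^i,f^i)$ be a family bounded in $C^\gamma(\R^d)$, with $a^i\ge\lambda I$ and $c^i\ge0$. In every ball $B$ the equation
\[
\sup_i\{-\tr(a^iD^2w)+b^i\cdot Dw+c^iw-f^i\}=0
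\]
has a solution $w\in C^{2,\gamma'}_{\rm loc}(B)\cap C(\overline B)$ vanishing on $\partial B$. Whenever $B_2(x)\subset B$,
\[
\|w\|_{C^{2,\gamma'}(B_1(x))}\le C\big(\|w\|_\infty+\sup_i\|f^i\|_{C^\gamma}\big).
\]
Here $\gamma'>0$ and $C$ depend only on $d,\gamma,\lambda$ and the bounds for $a^i,b^i,c^i$.
\end{quote}

\begin{lemma}\label{whole}
Let $(a^i,b^i,c^i,f^i)$ be as above, with $c^i\ge c_0>0$. Let $N^i(x,\cdot)$ be nonnegative measures of mass at most $\Theta$, such that $\|\int w(\cdot+z)N^i(\cdot,dz)\|_{C^\gamma}\le\Theta\|w\|_{C^1}$ for all $w$. Then
\begin{equation}\label{wholeeq}
\sup_i\Big\{-\tr(a^iD^2w)+b^i\cdot Dw+c^iw-\int[w(x+z)-w(x)]N^i(x,dz)-f^i\Big\}=0\quad\text{in }\R^d
\end{equation}
has a solution with $\|w\|_{C^{2,\gamma'}(\R^d)}\le C\sup_i\|f^i\|_{C^\gamma}$. If $w_1$ is a bounded classical subsolution with data $f_1^i$, and $w_2$ is a bounded classical solution with data $f^i_2$, then
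\begin{equation}\label{mp}
w_1-w_2\le c_0^{-1}\sup_i\|f_1^i-f_2^i\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $w=w_1-w_2$, and let $x_k$ maximize $w-k^{-1}\sqrt{1+|x|^2}$. Then $w(x_k)\to\sup w$, $Dw(x_k)\to0$ and $D^2w(x_k)\le I/k$. Choose $i_k$ optimal within $1/k$ for $w_2$ at $x_k$. Subtracting the two inequalities gives
\[
c^{i_k}(x_k)w(x_k)\le\sup_i\|f_1^i-f_2^i\|_\infty+o(1),
\]
which proves \eqref{mp}.

If all $N^i$ vanish, apply Safonov's theorem on increasing balls. The maximum principle bounds the solutions by $c_0^{-1}\sup_i\|f^i\|_\infty$, and a subsequence converges to the required solution.

In general, put $P^iw=\Theta w+\int[w(\cdot+z)-w]N^i(\cdot,dz)$. Then $\|P^iw\|_\infty\le\Theta\|w\|_\infty$ and $\|P^iw\|_{C^\gamma}\le C\|w\|_{C^1}$. Let $w^0=0$, and let $w^{k+1}$ solve the equation without jumps whose data are $(a^i,b^i,c^i+\Theta,f^i+P^iw^k)$. By \eqref{mp}, this iteration contracts the supremum norm by the factor $\Theta/(\Theta+c_0)$. So $w^k$ converges uniformly, and $\|w^k\|_\infty\le c_0^{-1}\sup_i\|f^i\|_\infty$. By interpolation,
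\[
\|w^{k+1}\|_{C^{2,\gamma'}}\le C\big(\sup_i\|f^i\|_{C^\gamma}+\|w^k\|_{C^1}\big)\le\tfrac12\|w^k\|_{C^{2,\gamma'}}+C\sup_i\|f^i\|_{C^\gamma}.
\]
Hence $w^k$ is bounded in $C^{2,\gamma'}$ and converges in $C^2$ to a solution of \eqref{wholeeq}.
\end{proof}

The next lemma is the core of Bony's maximum principle \cite{B}.

\begin{lemma}\label{bony}
Let $f\in W^{2,p}(U)$ with $U$ open and $p>d$, and let $E\subset U$ be a null set. For a.e.\ $q\in\R^d$, the function $f(x)+q\cdot x$ has no critical point in $E$.
\end{lemma}

\begin{proof}
We must show that $Df(E)$ is null. Take an open set $V$ of small measure with $E\subset V\subset U$, and write it as a union of nonoverlapping cubes $V_j$. By the inequalities of Morrey and H\"older,
\[
|Df(E)|\le C\sum_j|V_j|^{1-d/p}\|D^2f\|_{L^p(V_j)}^d\le C|V|^{1-d/p}\|D^2f\|^d_{L^p(U)} .\qedhere
\]
\end{proof}

\begin{lemma}\label{stab}
Let $u_n$ be uniformly bounded and $R$-Lipschitz, and let $u_n\to u$ uniformly on $\R^d$. Suppose that for each $U\Subset\Omega$ the sequence is bounded in $W^{2,\infty}(U)$ and
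\[
\max\{\F[u_n],H(x,Du_n)\}\to0\quad\text{in }L^\infty(U).
\]
Then $u\in C^{1,1}_{\rm loc}(\Omega)$ and $\max\{\F[u],H(x,Du)\}=0$ a.e.\ in $\Omega$.
\end{lemma}

\begin{proof}
Clearly $u\in C^{1,1}_{\rm loc}$ and $Du_n\to Du$ locally uniformly. Write $\Gamma^\alpha w-h^\alpha=-\tr(a^\alpha D^2w)+f^\alpha[w]$. Split the integrals at a small radius $r$. For $x,y$ in a compact subset of $\Omega$ we get, uniformly in $\alpha$,
\begin{align*}
|f^\alpha[u_n](x)-f^\alpha[u](x)|&\le C\sigma(r)+Cr^{-2}\big(\|u_n-u\|_\infty+|Du_n(x)-Du(x)|\big),\\
|f^\alpha[u](x)-f^\alpha[u](y)|&\le C\sigma(r)+Cr^{-2}|x-y|+C|x-y|^\gamma .
\end{align*}
Hence the function
\[
G(x,X)=\max\Big\{\sup_\alpha\big(-\tr(a^\alpha(x)X)+f^\alpha[u](x)\big),\ H(x,Du(x))\Big\}
\]
is continuous, and $G(x,D^2u_n)\to0$ in $L^\infty_{\rm loc}$. It is nonincreasing in $X$.

Let $Du$ be differentiable at $x_0$, let $P$ be the second-order Taylor polynomial of $u$ there, and let $\tau>0$. On a small closed ball about $x_0$, the function $u-P-\tau|x-x_0|^2$ has a strict maximum at $x_0$. Let $x_n$ maximize $u_n-P-\tau|x-x_0|^2+q_n\cdot x$ on that ball, where $q_n\to0$. Then $x_n\to x_0$. By Lemma \ref{bony} we can choose $q_n$ so that, for large $n$, $Du_n$ is differentiable at $x_n$, and $G(x_n,D^2u_n(x_n))\to0$. Since $D^2u_n(x_n)\le D^2u(x_0)+2\tau I$, we obtain $G(x_0,D^2u(x_0)+2\tau I)\le0$.

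The same argument with minima gives $G(x_0,D^2u(x_0)-2\tau I)\ge0$. Now let $\tau\to0$.
\end{proof}

\subsection{Construction of a solution}

\begin{proposition}\label{exist}
Under {\rm(A), (N), (H)}, problem \eqref{main} has a nonnegative $R$-Lipschitz solution $u\in C^{1,1}_{\rm loc}(\Omega)$. Its local Hessian bounds depend only on $\Omega$, $R$, $\chi$ and the constants and moduli in {\rm(A), (N), (H$'$)}.
\end{proposition}

\begin{proof}
\emph{Step 1: approximate data on $\R^d$.} For large $n$, choose $\zeta=\zeta_n\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$ and $\zeta=1$ where $\dist(x,\R^d\setminus\Omega)\ge1/n$. Let $\rho_n=\dist(\supp\zeta,\R^d\setminus\Omega)\in(0,1/n]$ and $H_0(p)=|p|^2/R^2$. Define
\begin{gather*}
a_n^\alpha=\zeta a^\alpha+(1-\zeta)\rho_n^2I,\qquad b_n^\alpha=\zeta b^\alpha,\qquad c_n^\alpha=\zeta\big(c^\alpha+\tfrac1n\big)+1-\zeta,\qquad h_n^\alpha=\zeta\min(h^\alpha,n),\\
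N_n^\alpha(x,dz)=\zeta(x)(1-\chi(nz))N^\alpha(x,dz),\qquad H_n=\zeta H+(1-\zeta)H_0 .
\end{gather*}
Let $\Gamma_n^\alpha$ be the corresponding operators. We have $H_n(x,0)\le0$, and $H_n\ge1$ for $|p|\ge R$. We claim that these data satisfy (A), (N), (H$'$)
\begin{itemize}
\item[(i)] on all of $\R^d$, with constants depending on $n$;
\item[(ii)] on any fixed compact $K\subset\Omega$, with constants independent of $n$ once $n$ is large.
\end{itemize}
For (A) this is clear. For (N) it follows from $\|(1-\chi(n\cdot))\phi\|_*\le(1+\|D\chi\|_\infty)\|\phi\|_*$. For (H$'$), claim (ii) is clear, and in (i) it suffices by boundedness to consider $|y-x|\le\rho_n/2$. If $x\notin\supp\zeta$, then $H_n(y,q)=H_0(q)+O(|y-x|^2)$. If $x\in\supp\zeta$, then
\begin{align*}
H_n(y,q)={}&\zeta(x)H(y,q)+(1-\zeta(x))H_0(q)+\big(H(x,p)-H_0(p)\big)D\zeta(x)\cdot(y-x)\\
&+O\big(|y-x|^2+|y-x||q-p|\big).
\end{align*}
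Apply (H$'$) to $H$ and $H_0$, and absorb the mixed error by Young's inequality. This proves the claim.

Let $\Lambda_n$ be the constant $\Lambda$ in (i). Put
\[
H_n^*(x,\eta)=\max_{|p|\le R+1}\big(\eta\cdot p-H_n(x,p)\big),\qquad
\widetilde H_n(x,p)=\sup_{|\eta|\le\Lambda_n}\big(\eta\cdot p-H_n^*(x,\eta)\big).
\]
The functions $H_n^*(\cdot,\eta)$, $|\eta|\le\Lambda_n$, are uniformly bounded and uniformly Lipschitz. By (H$'$) with $y=x$, we have $\widetilde H_n=H_n$ for $|p|\le R+1$.

\emph{Step 2: approximate solutions.} For $\eps\in(0,1]$ and $s\in[0,1]$, consider
\begin{equation}\label{approx}
\max\Big\{\sup_\alpha(\Gamma_n^\alpha w-sh_n^\alpha),\ -\eps\Delta w+\eps w+\widetilde H_n(x,Dw)\Big\}=0\qquad\text{in }\R^d .
\end{equation}
This has the form \eqref{wholeeq}, indexed by the $\alpha$'s and the $\eta$'s. Indeed, the measures $N_n^\alpha$ have bounded mass. Applying (N) to $\chi(z)z_j(1-\chi(nz))$ shows that the compensator is a H\"older drift. Applying (N) to $w(y+z)(1-\chi(nz))$ gives the mapping property required in Lemma \ref{whole}.

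So \eqref{approx} has a solution $w_s$, bounded in $C^{2,\gamma'}(\R^d)$ uniformly in $s$ for fixed $n,\eps$. The zero function is a subsolution, and it is a solution for $s=0$. By \eqref{mp}, $w_s\ge0$, $w_0=0$, and $s\mapsto w_s$ is continuous in the supremum norm. By interpolation, $s\mapsto\|Dw_s\|_\infty$ is continuous.

\emph{Step 3: the gradient bound.} Suppose that $\|Dw_s\|_\infty\le R+1$. For $y\notin\Omega$, let $x$ maximize $w_s(x)-2(R+1)|x-y|^2/\rho_n$. Then $|x-y|\le\rho_n/2$, so $\zeta(x)=0$. The first entry of \eqref{approx} gives
\[
w_s(y)\le w_s(x)\le\rho_n^2\Delta w_s(x)\le4d(R+1)\rho_n .
\]
Consequently
\begin{equation}\label{supb}
0\le w_s\le(R+1)\big(\dist(\cdot,\R^d\setminus\Omega)+4d/n\big)\le S:=(R+1)(\diam\Omega+4d).
\end{equation}
By (i) and Theorem \ref{apriori}, $|D^2w_s|\le C_n$ on $\R^d$, where $C_n$ does not depend on $\eps$ or $s$.

Fix $\eps=\eps_n\le1/n$ with $\eps_ndC_n\le1/n$. Then $H_n(x,Dw_s)\le\eps_n\Delta w_s\le1/n<1$, so $\|Dw_s\|_\infty\le R$. Thus the continuous function $s\mapsto\|Dw_s\|_\infty$ starts at $0$ and takes no value in $(R,R+1]$. It follows that $u_n:=w_1$ is $R$-Lipschitz, satisfies \eqref{supb}, and has $|\eps_n\Delta u_n|\le1/n$.

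\emph{Step 4: the limit.} By (ii) and Theorem \ref{apriori}, $D^2u_n$ is bounded on each compact subset of $\Omega$, uniformly for large $n$. By \eqref{supb} and the Arzel\`a--Ascoli theorem, a subsequence converges uniformly on $\R^d$. The limit $u$ is nonnegative and $R$-Lipschitz, and it vanishes outside $\Omega$.

Fix $U\Subset\Omega$. For large $n$ we have on $U$, uniformly in $\alpha$,
\[
|\Gamma^\alpha u_n|\le C,\qquad|\Gamma_n^\alpha u_n-\Gamma^\alpha u_n|\le S/n+C\sigma(1/n).
\]
Since $\inf_\alpha h^\alpha$ is bounded on $U$, for large $n$ we also have
\[
\sup_\alpha\big(\Gamma^\alpha u_n-\min(h^\alpha,n)\big)=\max\big\{\F[u_n],\ \sup_\alpha\Gamma^\alpha u_n-n\big\}=\F[u_n].
\]
So \eqref{approx} gives $\max\{\F[u_n],H(x,Du_n)\}\to0$ uniformly on $U$. Lemma \ref{stab} completes the proof.
\end{proof}

\section{Comparison and proofs of the main results}

\begin{proposition}\label{comp}
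Suppose that $H(x,0)<0$ in $\Omega$. If $v$ is a subsolution and $u$ is a solution of \eqref{main}, then $v\le u$.
\end{proposition}

\begin{proof}
Otherwise $f=\theta v-u$ has a positive maximum for some $\theta\in(0,1)$. Its set of maximum points $\Sigma$ is a compact subset of $\Omega$. By continuity, $H(x,Dv)\le0$ everywhere in $\Omega$. On $\Sigma$ we have $Du=\theta Dv$, so convexity gives $H(x,Du)\le(1-\theta)H(x,0)<0$.

Choose an open set $U$ with $\Sigma\subset U\Subset\Omega$ on which $H(x,Du)<0$. Then $\F[u]=0$ a.e.\ in $U$. Since $\Gamma^\alpha f\le\theta h^\alpha-\Gamma^\alpha u\le h^\alpha-\Gamma^\alpha u$,
\begin{equation}\label{inf}
\inf_\alpha\Gamma^\alpha f\le0\qquad\text{a.e.\ in }U .
\end{equation}

Take $0\le\vartheta\in C_c^\infty(\R^d)$ equal to $1$ on $\Omega+B_1$, and put $\psi=\vartheta e^{kx_1}$. For $x\in U$ we have $J\psi(x,z)\ge0$ if $|z|<1/2$, and $J\psi(x,z)\ge-(1+k)\psi(x)$ for all $z$. So for large $k$ there is $c_1>0$ with
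\[
\Gamma^\alpha\psi\le\big(-\lambda k^2+5\Lambda(1+k)\big)\psi\le-c_1\qquad\text{in }U,\text{ for all }\alpha .
\]
Fix $\tau>0$ so small that, for $|q|\le\tau$, the function $f_q=f+\tau\psi+\vartheta\,q\cdot x$ attains a positive maximum over $\R^d$ at a point $x_q\in U$. By Lemma \ref{bony}, for a.e.\ such $q$, both $Du$ and $Dv$ are differentiable at $x_q$ and \eqref{inf} holds there. At a positive global maximum, $\Gamma^\alpha f_q(x_q)\ge0$ for every $\alpha$. Hence
\[
0\le\inf_\alpha\Gamma^\alpha f_q(x_q)\le-\tau c_1+C|q| ,
\]
which is false for small $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
For $k\ge2$, the constraint $H^{(k)}=2(H-1/k)$ satisfies (H) with the same $R$, and (H$'$) with constants independent of $k$. Also $H^{(k)}(x,0)<0$. Let $u^{(k)}$ be the corresponding solution from Proposition \ref{exist}. Every subsolution $v$ of \eqref{main} is a subsolution for $H^{(k)}$, so $v\le u^{(k)}$ by Proposition \ref{comp}.

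The functions $u^{(k)}$ are nonnegative, $R$-Lipschitz and locally bounded in $C^{1,1}$, uniformly in $k$. They satisfy
\[
0\le\max\{\F[u^{(k)}],H(x,Du^{(k)})\}\le1/k\quad\text{a.e.}
\]
By Lemma \ref{stab}, a subsequence converges uniformly to a solution $u$ with the stated properties. If $H(x,0)<0$ in $\Omega$, uniqueness follows from Proposition \ref{comp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
It suffices to write $F$ in Bellman form with coefficients satisfying (A). Give pairs $(a,h)$ the Euclidean norm, and let
\[
\mathcal C(x)=\{(a,h):\ -\tr(aX)-h\le F(X,x)\text{ for all }X\}.
\]
This set is nonempty, closed and convex, and $F(X,x)=\sup_{\mathcal C(x)}(-\tr(aX)-h)$. Its elements satisfy $\lambda I\le a\le\Lambda I$, and the least value of $h$ on it is $-F(0,x)\ge0$.

The support function of $\mathcal C(x)$ at $(-X,-t)$ equals $tF(X/t,x)$ for $t>0$. It equals the limit of this expression for $t=0$, and $+\infty$ for $t<0$. Hence the Hausdorff distance $\rho$ between $\mathcal C(x)$ and $\mathcal C(y)$ is at most $2\Lambda|x-y|^\gamma$.

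For $\alpha\in\bigcup_{x\in\Omega}\mathcal C(x)$, let $P_x=(a^\alpha(x),h^\alpha(x))$ be the point of $\mathcal C(x)$ nearest to $\alpha$. As $\alpha$ varies, these points fill $\mathcal C(x)$. Also $|\alpha-P_x|\le2\Lambda(\diam\Omega)^\gamma$. The projection inequality gives
\[
(\alpha-P_x)\cdot(P_y-P_x)\le|\alpha-P_x|\,\rho ,
\]
and the same holds with $x,y$ exchanged. Adding the two gives $|P_x-P_y|^2\le C|x-y|^\gamma$. So (A) holds with exponent $\gamma/2$, and Theorem \ref{thm} applies with $b^\alpha$, $c^\alpha$ and $N^\alpha$ equal to zero.
\end{proof}

\section{Sharpness}\label{sharp}

The examples have no jumps. The proof of Proposition \ref{comp} uses no regularity of $h$ and only continuity of $g$. So in the first three examples the solution exhibited is the only one.

\paragraph{1. The solution need not be $C^2$.} On $B_1\subset\R^2$, the solution of $\max\{-\Delta u-4,|Du|-1\}=0$ is the classical torsion function
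\[
u_0=\tfrac34-|x|^2\ \text{ for }|x|\le\tfrac12,\qquad u_0=1-|x|\ \text{ for }\tfrac12\le|x|\le1 .
\]

\paragraph{2. Continuity of $h$ is not enough.} In $\R^2$ let $w=\vartheta(x)\,x_1x_2\log\log(1/|x|)$, where $\vartheta\in C_c^\infty(B_{1/4})$ equals $1$ near $0$. This standard example lies in $W^{2,p}$ for all $p<\infty$, has continuous Laplacian, and has unbounded $w_{x_1x_2}$. For large $k$, the function $u=w+k(1-|x|^2)$ has $h:=-\Delta u\ge0$. It solves \eqref{KM} on $B_1$ with $\Gamma=-\Delta$ and any constant $g>\|Du\|_\infty$.

\paragraph{3. A positive $g\in C^{1,\gamma}$ is not enough, for any $\gamma<1$.} Let $A=\{1/2<|x|<1\}\subset\R^2$, and let $0\le\vartheta\in C_c^\infty(A)$ equal $1$ near $(3/4,0)$. For $\eps\in(0,1/2)$ and small $\tau>0$, put
\[
w=\vartheta|x_2|^{2-\eps},\qquad u=u_0+\tau w,\qquad g=|Du|\text{ on }A,\qquad g=1\text{ elsewhere}.
\]
In $A$ we have $-\Delta u_0\le2$ and $\Delta w\ge-C$. So $u$ solves $\max\{-\Delta u-4,|Du|-g\}=0$ on $B_1$ when $\tau$ is small. On $A$,
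\[
g^2=1-2\tau\,\frac{x\cdot Dw}{|x|}+\tau^2|Dw|^2 .
\]
Here $x\cdot Dw$ is a smooth multiple of $|x_2|^{2-\eps}$, and $|Dw|^2$ is a smooth multiple of $|x_2|^{2-2\eps}$. Thus $g$ is positive and of class $C^{1,1-2\eps}$. The solution $u$ lies in $W^{2,p}$ for $p<1/\eps$, but not in $C^{1,1}_{\rm loc}$.

\paragraph{4. Uniqueness can fail when $g$ vanishes.} Nonuniqueness for degenerate data was observed in \cite{IK}. The following example satisfies the hypotheses of \cite{KM}. Take $\Omega=(0,4\pi)$, $\Gamma u=-u''+u$, $h=5$ and $g=\sin^2x$. Let $u(0)=0$ and $u'=\pm g$, with the signs on the four consecutive intervals of length $\pi$ equal to $(+,+,-,-)$ or to $(+,-,+,-)$. Both choices give nonnegative $C^2$ functions with $u(4\pi)=0$, $|u'|=g$ and $\Gamma u\le1+\pi<5$. So both solve \eqref{KM}.

\begin{thebibliography}{99}
\bibitem{B} J.-M. Bony, Principe du maximum dans les espaces de Sobolev, \emph{C. R. Acad. Sci. Paris S\'er. A} 265 (1967), 333--336.
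\bibitem{CC} L. Caffarelli and X. Cabr\'e, \emph{Fully Nonlinear Elliptic Equations}, AMS Colloquium Publications 43, 1995.
\bibitem{CQ} X. Chen and S. Qian, Regularity of concave singular control value functions, arXiv:2609.23028 (2026).
\bibitem{E} L. C. Evans, A second order elliptic equation with gradient constraint, \emph{Comm. Partial Differential Equations} 4 (1979), 555--572.
\bibitem{H} R. Hynd, Analysis of Hamilton--Jacobi--Bellman equations arising in stochastic singular control, \emph{ESAIM Control Optim. Calc. Var.} 19 (2013), 112--128.
\bibitem{HM} R. Hynd and H. Mawi, On Hamilton--Jacobi--Bellman equations with convex gradient constraints, \emph{Interfaces Free Bound.} 18 (2016), 291--315; arXiv:1412.6202.
\bibitem{IK} H. Ishii and S. Koike, Boundary regularity and uniqueness for an elliptic equation with gradient constraint, \emph{Comm. Partial Differential Equations} 8 (1983), 317--346.
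\bibitem{IL} H. Ishii and P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, \emph{J. Differential Equations} 83 (1990), 26--78.
\bibitem{KM} M. Kelbert and H. A. Moreno-Franco, HJB equations with gradient constraint associated with controlled jump-diffusion processes, \emph{SIAM J. Control Optim.} 57 (2019); arXiv:1701.07291.
\bibitem{M} H. A. Moreno-Franco, Solution to HJB equations with an elliptic integro-differential operator and gradient constraint, \emph{Appl. Math. Optim.} 78 (2018), 25--60.
\bibitem{S1} M. Safdari, Double obstacle problems and fully nonlinear PDE with non-strictly convex gradient constraints, arXiv:1907.04683.
\bibitem{S2} M. Safdari, Nonlocal equations with gradient constraints, arXiv:2106.02653.
\bibitem{Saf} M. V. Safonov, On the classical solution of nonlinear elliptic equations of second order, \emph{Math. USSR-Izv.} 33 (1989), 597--612.
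\bibitem{W} M. Wiegner, The $C^{1,1}$-character of solutions of second order elliptic equations with gradient constraint, \emph{Comm. Partial Differential Equations} 6 (1981), 361--371.
\bibitem{Y} N. Yamada, The Hamilton--Jacobi--Bellman equation with a gradient constraint, \emph{J. Differential Equations} 71 (1988), 185--199.
\end{thebibliography}

\end{document}
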